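\documentclass[oneside,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=21cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\1{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Critical moment estimates for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the directed polymer on $\Z^d$, $d\ge3$, in weak disorder, at the exponent where the moments of its partition function cease to be bounded. We prove the conjectures of Junk and Lacoin on the growth of this critical moment and on the critical exponent of the moment Lyapunov function. When the exponent exceeds $1+2/d$, the estimates are sharp up to constants.
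\end{abstract}

\maketitle

\section{Introduction}

\subsection{Directed polymer}
Let $d\ge 3$ and let $\{\omega_{n,x}\}_{n\ge1,x\in\Z^d}$ be i.i.d.\ copies of a nonconstant random variable $\omega$ such that $\Lambda(\beta)=\log\E e^{\beta\omega}$ is finite for all $\beta\ge0$. Given $\beta>0$, attach to the site $(n,x)$ the weight $\zeta_{n,x}=e^{\beta\omega_{n,x}-\Lambda(\beta)}$. The partition function of the directed polymer is
$$
W_n=W_n^\beta=\mathbf E\big[\zeta_{1,S_1}\cdots\zeta_{n,S_n}\big],
$$
where $\mathbf E$ averages over a simple random walk $S$ started at the origin. This is a positive martingale with mean one. One speaks of \emph{weak disorder} if its limit is positive. This holds below a threshold $\beta_c>0$ and fails above it (Bolthausen \cite{B}, Comets, Yoshida \cite{CY}). The book \cite{C} gives a general account of the model.

The moments of $W_n$ are described by the critical exponent and the Lyapunov function,
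$$
p=p(\beta)=\sup\Big\{r\ge1:\ \sup_n\E W_n^r<\infty\Big\},\qquad
F(\beta,r)=\lim_{n\to\infty}\frac1n\log\E (W_n^\beta)^r .
$$
The limit exists for $r\ge1$ by submultiplicativity. Continuing the work of Junk \cite{J1}, Junk and Lacoin \cite{JL2} proved that in weak disorder $1+2/d\le p<\infty$, that the tail of $\sup_nW_n$ is of order $u^{-p}$, and that $F(\beta,r)>0$ for $r>p$. So the moments are bounded below $p$ and grow exponentially above $p$. At the exponent $p$ itself they obtained
\begin{equation}\label{eq:known}
\E W_n^p\to\infty\qquad\text{and}\qquad \E W_n^p\le Cn .
\end{equation}
Put
$$
\alpha=\frac d2(p-1)-1\ \ge 0,\qquad \kappa=\min(\alpha,1).
$$
Junk and Lacoin conjectured (\cite{JL2}, Conjecture 2.15 and the discussion following it) that
\begin{equation}\label{eq:conj}
\E W_n^p=n^{\kappa+o(1)}\quad(n\to\infty),\qquad F(\beta+\delta,p)=\delta^{1/\kappa+o(1)}\quad(\delta\downarrow0).
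\end{equation}
For $\kappa=0$ the second formula means decay faster than every power. The evidence for \eqref{eq:conj} is the case $p=2$, in which the moment is the partition function of a homogeneous pinning model and can be computed (see \cite{G}). Noninteger moments have no such representation. The purpose of this paper is to prove \eqref{eq:conj} in the whole weak disorder phase.

\subsection{Main results}
We write $f\asymp g$ if $f/g$ stays between two positive constants. For $\alpha>0$, $t\ge1$ and $0<\delta<1$ let
$$
R(t)=\begin{cases} t^\alpha,&\alpha<1,\\ t/(1+\log t),&\alpha=1,\\ t,&\alpha>1,\end{cases}
\qquad\qquad
\varphi(\delta)=\begin{cases}\delta^{1/\alpha},&\alpha<1,\\ \delta/\log(1/\delta),&\alpha=1,\\ \delta,&\alpha>1.\end{cases}
$$
In the three theorems below, $\beta>0$ is fixed, weak disorder holds at $\beta$, and $p=p(\beta)$.

\begin{thm}[Critical moment]\label{thm:moment}
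If $\alpha>0$, then
$$
\E W_n^p\asymp R(n),\qquad n\ge1 .
$$
If $\alpha=0$, then $1\le \E W_n^p\le C_\eps n^\eps$ for every $\eps>0$ and $n\ge1$.
\end{thm}

\begin{thm}[Critical exponent]\label{thm:lyap}
If $\alpha>0$, then for all sufficiently small $\delta>0$
$$
F(\beta+\delta,p)\asymp F(\beta,p+\delta)\asymp\varphi(\delta).
$$
If $\alpha=0$, then both quantities are $O(\delta^N)$ for every $N$.
\end{thm}

In particular, $F(\beta,\cdot)$ has a corner at $p$ if and only if $p>1+4/d$. Our last result concerns the first passage time
$$
\tau_u=\inf\{n:\ W_n\ge u\},\qquad u>1 .
$$

\begin{thm}[First passage time]\label{thm:tau}
If $\alpha>0$, then there are $c,C>0$ such that for all $n\ge2$ and $u>1$
\begin{equation}\label{eq:tau1}
\P[\tau_u\le n]\le Cu^{-p}\exp\Big(-\frac{c\log u}{R(n)}\Big),
\end{equation}
and
\begin{equation}\label{eq:tau2}
\P[\tau_u\le n]\ge cu^{-p}\qquad\text{whenever }\log u\le cR(n).
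\end{equation}
\end{thm}

Thus, for $0<\alpha<1$, the time needed to collect a fixed positive part of $\P[\tau_u<\infty]$ is of order $(\log u)^{1/\alpha}$. For a branching random walk the corresponding time is linear in $\log u$ (Buraczewski, Ma\'slanka \cite{BM}).

To our knowledge, \eqref{eq:known} was the best available estimate for noninteger $p$. The case $\alpha=0$ occurs at $\beta_c$ (see \cite{JL1} for environments bounded from above). There we obtain what \eqref{eq:conj} predicts, but not the exact order. The closest earlier result in that case is Lacoin's theorem \cite{L} that the quenched free energy vanishes at $\beta_c$ faster than any power.

One step of the proof uses a lower-order moment, as in \cite{BM}. In that paper the first passage of the whole system is compared with the sum of the contributions of single particles. The overcount caused by side branches is controlled by a moment of order below the critical one, which is summable over generations. Lemma \ref{lem:compare} is a lattice analogue of this comparison. On a tree the sum over particles is explicit. On the lattice it is not, because paths merge, and we determine its order from a two-sided differential inequality, in the manner of Aizenman and Newman \cite{AN}.

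\section{Auxiliary definitions and results}

\subsection{Notation}
Let $\pi_n$ be the law of $S_n$ and $\pi=\pi_1$. The symbols $*$ and $\|\cdot\|_r$ stand for convolution and the $\ell^r$ norm on $\Z^d$, while $\|\cdot\|_{L^r}$ is the norm of a random variable. Let $\F_n$ be generated by the environment up to time $n$. The point-to-point partition functions are given by
$$
Z_0=\1_{\{0\}},\qquad Y_n=\pi*Z_n,\qquad Z_{n+1}(x)=\zeta_{n+1,x}Y_n(x),
$$
so that $W_n=\|Z_n\|_1=\|Y_n\|_1$. For $r>1$ we put
$$
M_n(r)=\E W_n^r,\qquad a_n(r)=\E\|Y_n\|_r^r,\qquad A_n(r)=\sum_{k=0}^na_k(r),\qquad v_n(r)=\E\big[W_n^{r-2}\|Y_n\|_2^2\big].
$$
The sequence $M_n(r)$ is nondecreasing. Since $Y_n(x)\le W_n$,
\begin{equation}\label{eq:order}
v_n(r)\le a_n(r)\quad\text{if }r\le2,\qquad a_n(r)\le v_n(r)\quad\text{if }r\ge2 .
\end{equation}
We will use the standard bounds
\begin{equation}\label{eq:heat}
\|\pi_n\|_\infty\le C(n+1)^{-d/2},\qquad b_n(r):=\|\pi_{n+1}\|_r^r\asymp(n+1)^{-d(r-1)/2}.
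\end{equation}
In particular $b_n(p)\asymp(n+1)^{-1-\alpha}$. In the statements that do not assume weak disorder, constants are uniform for $\beta$ in a compact subset of $(0,\infty)$ and $r$ in a compact subset of $(1,\infty)$.

We write $\P_\mu$ and $\E_\mu$ when the recursion starts from a finitely supported probability measure $Z_0=\mu$. The process is then a convex combination of translated copies of the original one. Hence
\begin{equation}\label{eq:convex}
\E_\mu W_n^r\le M_n(r),\qquad \E_\mu\|Y_n\|_r^r\le a_n(r).
\end{equation}
If $\sigma$ is a stopping time, then on $\{\sigma<\infty\}$, given $\F_\sigma$, the process $(Z_{\sigma+n}/W_\sigma)_{n\ge0}$ has the law $\P_\mu$ with $\mu=Z_\sigma/W_\sigma$.

Finally, let $Z'$ be an independent copy of $Z$. Then
\begin{equation}\label{eq:reverse}
a_{n+m}(r)=\E\|\pi*Z_n*Z'_m\|_r^r,\qquad n,m\ge0 .
\end{equation}
Indeed, fix $x$ and cut the paths contributing to $Y_{n+m}(x)$ between the times $n$ and $n+1$. Reading the second part backwards from $x$ gives $Y_{n+m}(x)=(Z_n*\pi*\widetilde Z_m)(x)$, where $\widetilde Z_m$ is built from the weights $\widetilde\zeta_{j,y}=\zeta_{n+m+1-j,\,x-y}$, $1\le j\le m$. These are i.i.d.\ and independent of $\F_n$. Taking the $r$th moment and summing over $x$ gives \eqref{eq:reverse}.

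\subsection{Tail estimates}
Apart from \eqref{eq:known} and the bounds $1+2/d\le p<\infty$, the only fact about polymers that we use without proof is the following (\cite{JL2}, Theorem 2.1 and Proposition 2.3).

\begin{lem}[Junk, Lacoin]\label{lem:JL}
In weak disorder, for $u>1$ and $r\ge1$,
$$
\P[\tau_u<\infty]\asymp u^{-p},\qquad \E\big[W_{\tau_u}^r\,\big|\,\tau_u<\infty\big]\le C_ru^r .
$$
\end{lem}

The upper bound extends to every initial measure. By convexity, $\E_\mu(\sup_nW_n-u/2)_+\le\E(\sup_nW_n-u/2)_+\le Cu^{1-p}$, and so
\begin{equation}\label{eq:tailmu}
\P_\mu\big[\sup\nolimits_nW_n\ge u\big]\le Cu^{-p},\qquad u>0 .
\end{equation}

\subsection{One-step estimates}
Weak disorder is not assumed in this subsection. The first lemma is a version for powers of an estimate that is classical for $\log W_n$ (see \cite{CH,CSY}).

\begin{lem}\label{lem:step}
Let $\zeta_x$ be independent copies of $\zeta_{1,0}$, let $c_x\ge0$ be finitely supported and $s=\sum_xc_x>0$. Then
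$$
\E\Big(\sum_xc_x\zeta_x\Big)^r-s^r\asymp s^{r-2}\sum_xc_x^2 .
$$
In particular, for every initial measure $\mu$,
\begin{equation}\label{eq:incr}
\E_\mu W_{n+1}^r-\E_\mu W_n^r\asymp\E_\mu\big[W_n^{r-2}\|Y_n\|_2^2\big].
\end{equation}
\end{lem}

\begin{proof}
We may take $s=1$. Put $U=\sum_xc_x(\zeta_x-1)\ge-1$ and $I=\sum_xc_x^2\le1$. Then $\E U^2=I\Var\zeta$, and by the Marcinkiewicz--Zygmund and Minkowski inequalities
\begin{equation}\label{eq:MZ}
\E|U|^m\le C_mI^{m/2},\qquad m\ge2 .
\end{equation}
The quantity to be estimated is $\E f_r(U)$, where $f_r(y)=(1+y)^r-1-ry$. For a fixed $m\ge\max(r,2)$ and all $y\ge-1$,
$$
\frac{cy^2}{1+|y|}\le f_r(y)\le C(y^2+|y|^m).
$$
The upper bound follows from \eqref{eq:MZ}. For the lower bound, the Cauchy--Schwarz inequality gives
$$
\E\frac{U^2}{1+|U|}\ge\frac{(\E U^2)^2}{\E U^2+\E|U|^3}\ge cI .
$$
To get \eqref{eq:incr}, condition on $\F_n$ and take $c_x=Y_n(x)$.
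\end{proof}

The next lemma describes the dependence on $\beta$. Its second part is a hypercontractive inequality, tensorized as in Bonami \cite{Bo}. For polymers with finitely supported environments, hypercontractivity was used by Junk \cite{J2}. We write $\zeta^\beta=e^{\beta\omega-\Lambda(\beta)}$.

\begin{lem}\label{lem:beta}
For $A,B\ge0$ with $A+B>0$,
\begin{equation}\label{eq:dbeta}
\partial_\beta\,\E(A+B\zeta^\beta)^r\asymp(A+B)^{r-2}B^2 .
\end{equation}
Moreover, for any $\beta>0$ and $r>1$ there is $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:hyper}
\|W_n^\beta\|_{L^{r+\gamma\delta}}\le\|W_n^{\beta+\delta}\|_{L^r},\qquad 0\le\delta\le1,\ n\ge0 .
\end{equation}
\end{lem}

\begin{proof}
By homogeneity it is enough to consider $X=1-a+a\zeta$, where $a\in[0,1]$ and $\zeta=\zeta^\beta$. Both $\zeta$ and $\omega\zeta$ have all moments, so we may differentiate under the expectation. With primes denoting an independent copy,
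$$
\partial_\beta\E X^r=ra\,\E\big[(X^{r-1}-1)\,\zeta\,(\omega-\E[\omega\zeta])\big]
=\frac{ra}2\,\E\big[\zeta\zeta'(\omega-\omega')\big(X^{r-1}-(X')^{r-1}\big)\big].
$$
For bounded $s>0$ we have $|X^s-1|\le Ca(1+\zeta)^{s+1}$, so the first expression is at most $Ca^2$. In the second one the integrand is nonnegative. Restrict it to the event that $\omega$ and $\omega'$ lie in two fixed disjoint compact intervals of positive probability. There it is at least $ca$. This proves \eqref{eq:dbeta}.

Next let $V=X^r/\E X^r$. Since $\E X^r\ge1$,
$$
\partial_r\log\|X\|_{L^r}=r^{-2}\,\E[V\log V]\le\Var V\le\E(X^r-1)^2\le Ca^2 .
$$
On the other hand, $\partial_\beta\log\|X\|_{L^r}\ge ca^2$ by \eqref{eq:dbeta}. Hence for small $\gamma$ the function $t\mapsto\|1-a+a\zeta^{\beta+t}\|_{L^{r+\gamma(\delta-t)}}$ is nondecreasing on $[0,\delta]$. With $r'=r+\gamma\delta$ this gives
$$
\|A+B\zeta^\beta\|_{L^{r'}}\le\|A+B\zeta^{\beta+\delta}\|_{L^r},\qquad A,B\ge0 .
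$$
The inequality extends to any polynomial $h$ in independent weights that has nonnegative coefficients and is affine in each variable. To see this, let $\xi$ collect all the variables but the last, taken at $\beta$. The one-variable case and Minkowski's integral inequality (recall $r'\ge r$) give
$$
\|h(\xi,\zeta^\beta)\|_{L^{r'}}
\le\big\|\,\|h(\xi,\zeta^{\beta+\delta})\|_{L^r(\zeta)}\big\|_{L^{r'}(\xi)}
\le\big\|\,\|h(\xi,\zeta^{\beta+\delta})\|_{L^{r'}(\xi)}\big\|_{L^r(\zeta)},
$$
and we apply induction to the inner norm. As $W_n$ is such a polynomial, \eqref{eq:hyper} follows.
\end{proof}

\subsection{Moments below the critical exponent}
The following bound is an integrated form of the local limit estimates of Junk \cite{J2} and of Junk, Lacoin \cite{JL3}. We include a direct proof of the form that we need.

\begin{lem}\label{lem:sub}
Assume weak disorder and let $1<q<\min(p,2)$. Then
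$$
a_n(q)\le C(n+1)^{-d(q-1)/2}.
$$
\end{lem}

\begin{proof}
{\sc Step 1. Two replicas.} For a finite set $D\subset\Z^d$ let
$$
Q_n(D)=\sum_{x,x'}Z_n(x)Z_n(x')\1_D(x-x').
$$
We claim that for every $\eps\in(0,1)$ there are $\eta>0$ and $n_0$ such that
\begin{equation}\label{eq:replica}
\P[Q_n(D)>\eps]\le\eps\qquad\text{if }n\ge n_0\text{ and }|D|\le\eta n^{d/2}.
\end{equation}
Put $h_k=\pi_{2(n-k)}*\1_D$ and $N_k=\sum_{x,x'}Z_k(x)Z_k(x')h_k(x-x')$ for $0\le k\le n$. Then $N_0=h_0(0)$, $N_n=Q_n(D)$ and
$$
\E[N_{k+1}\,|\,\F_k]=N_k+\Var(\zeta)\,h_{k+1}(0)\|Y_k\|_2^2 .
$$
Let $K=2/\eps$ and $j_k=\E[\|Y_k\|_2^2;\tau_K>k]$. We have $j_k\le K^{2-q}v_k(q)$. The series $\sum_kv_k(q)$ converges by \eqref{eq:incr}, because $q<p$. Moreover $h_k\le1$, and $h_k(0)\le C\eta$ for $k\le n/2$ by \eqref{eq:heat}. Since $N_k\ge0$, induction on $k$ yields
$$
\E[Q_n(D);\tau_K>n]\le h_0(0)+C\sum_{k<n}h_{k+1}(0)j_k
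\le C\eta\Big(1+\sum_kj_k\Big)+C\sum_{k+1>n/2}j_k .
$$
This is at most $\eps^2/2$ for small $\eta$ and large $n$. As $\P[\tau_K\le n]\le1/K=\eps/2$, we obtain \eqref{eq:replica}.

\medskip\noindent
{\sc Step 2. Contraction.} Write $\nu=d(q-1)/2$. We show that for every $\theta>0$, all large $n$ and every finitely supported $g\ge0$,
\begin{equation}\label{eq:contr}
\E\|g*Z_n\|_q^q\le\theta\|g\|_q^q+C_\theta\, n^{-\nu}\|g\|_1^q .
\end{equation}
Take $\eps$ and $\eta$ as in Step 1 and let $D=\{g>\|g\|_1/(\eta n^{d/2})\}$, so that $|D|\le\eta n^{d/2}$. By Young's inequality,
$$
\|(g\1_{D^c})*Z_n\|_q^q\le W_n^q\,(\eta n^{d/2})^{1-q}\|g\|_1^q .
$$
For the other part, H\"older's inequality gives
$$
\big((g\1_D)*Z_n\big)(y)^q\le\Big(\sum_{w\in D}Z_n(y-w)\Big)^{q-1}\sum_{v}g(v)^qZ_n(y-v).
$$
Sum over $y$, substitute $x=y-v$, and apply Jensen's inequality to the concave function $s\mapsto s^{q-1}$ and the probability measure $Z_n/W_n$. This gives
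$$
\|(g\1_D)*Z_n\|_q^q\le\sum_vg(v)^q\,W_n^{2-q}\,Q_n(D-v)^{q-1}.
$$
Since $Q_n\le W_n^2$ and $\E W_n^{2-q}\le1$,
$$
\E\big[W_n^{2-q}Q_n(D-v)^{q-1}\big]\le\eps^{q-1}+\E\big[W_n^q;\,Q_n(D-v)>\eps\big].
$$
The family $W_n^q$ is uniformly integrable. By \eqref{eq:replica}, the right side is therefore at most $\theta/2$ if $\eps$ is small and $n\ge n_0$. The inequality $(s+s')^q\le2s^q+2(s')^q$ now gives \eqref{eq:contr}.

\medskip\noindent
{\sc Step 3. Iteration.} Use \eqref{eq:reverse} and apply \eqref{eq:contr} to $Z'_{\lceil n/2\rceil}$, with $g=Y_{\lfloor n/2\rfloor}$ and $\theta=2^{-\nu-1}$. For large $n$ the numbers $x_n=(n+1)^\nu a_n(q)$ satisfy $x_n\le\frac12x_{\lfloor n/2\rfloor}+C$. Hence they are bounded.
\end{proof}

\section{Estimates for the generating functions}

For $0<z<1$ we define, with values in $(0,\infty]$,
\begin{align*}
G_r(z)&=\sum_{n\ge0}a_n(r)z^{n+1}=z(1-z)\sum_{n\ge0}A_n(r)z^n,\\
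\chi_r(z)&=(1-z)\sum_{n\ge0}M_n(r)z^n=1+\sum_{n\ge1}\big(M_n(r)-M_{n-1}(r)\big)z^n,\\
B_r(z)&=\sum_{n\ge0}(n+1)b_n(r)z^n .
\end{align*}
Put $z_t=1-1/t$ for $t\ge2$. Monotonicity of $M_n(r)$ gives
\begin{equation}\label{eq:abel}
M_n(r)\le z^{-n}\chi_r(z),\qquad\text{in particular}\quad M_n(r)\le4\chi_r(z_t)\ \text{ for }n\le t .
\end{equation}
This section is devoted to the following estimate, from which all three theorems will be derived.

\begin{prop}\label{prop:main}
Assume weak disorder and let $t\ge2$. If $\alpha>0$, then
$$
G_p(z_t)\asymp\chi_p(z_t)\asymp R(t).
$$
If $\alpha=0$, then $G_p(z_t)+\chi_p(z_t)\le C_\eps t^\eps$ for every $\eps>0$.
\end{prop}

\subsection{Lower and upper comparison}
We first compare the moment of the total mass with the sum of the moments at single sites. The tool is a decomposition at successive first passage times.

\begin{lem}\label{lem:compare}
Assume weak disorder and let $1<q<\min(p,2)$. Uniformly in $n\ge0$ and $r\in[p,p+1]$,
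$$
cM_n(r)\le A_n(r)\le CA_n(q)M_n(r).
$$
\end{lem}

\begin{proof}
Let $\sigma_0=0$ and $\sigma_{j+1}=\inf\{k>\sigma_j:\ W_k\ge2W_{\sigma_j}\}$. Fix $n$ and put $w_j=\E[W_{\sigma_j}^r;\sigma_j\le n]$. The values $W_{\sigma_j}$ grow at least geometrically, and the last of them with $\sigma_j\le n$ exceeds $W_n/2$. Therefore
$$
2^{-r}W_n^r\le\sum_{j:\,\sigma_j\le n}W_{\sigma_j}^r\le2\max_{k\le n}W_k^r ,
$$
and Doob's inequality gives
\begin{equation}\label{eq:w}
\sum_jw_j\asymp M_n(r).
\end{equation}

\medskip\noindent
{\sc Step 1. Upper estimate.} Between two passage times we can lower the exponent: for $\sigma_j\le k<\sigma_{j+1}$,
$$
\|Y_k\|_r^r\le(2W_{\sigma_j})^{r-q}\|Y_k\|_q^q .
$$
By \eqref{eq:convex}, $\E[\|Y_{\sigma_j+i}\|_q^q\,|\,\F_{\sigma_j}]\le W_{\sigma_j}^qa_i(q)$ on $\{\sigma_j\le n\}$. Summing over $0\le i\le n$ and over $j$, we get $A_n(r)\le2^rA_n(q)\sum_jw_j$. It remains to use \eqref{eq:w}.

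\medskip\noindent
{\sc Step 2. A spread-out measure rarely doubles.} Localization at passage times was exploited in \cite{J1,JL2}. We need it in the following form: there are $C,\eta>0$ such that
\begin{equation}\label{eq:double}
\E_\mu[W_{\sigma_1}^r;\sigma_1<\infty]\le\tfrac12+C\,\1_{\{\|\mu\|_\infty>\eta\}}\qquad\text{for all }\mu .
\end{equation}
Let $\Delta(\mu)=\sup_k\E_\mu W_k^q-1$. It is bounded uniformly in $\mu$ by \eqref{eq:convex}. With $f_q$ as in the proof of Lemma \ref{lem:step}, the process $f_q(W_k-1)$ is a nonnegative submartingale with mean at most $\Delta(\mu)$. Hence $\P_\mu[\sigma_1<\infty]\le\Delta(\mu)/f_q(1)$.

Put $m=p+1>2$. On $\{k<\sigma_1\}$ we have $\|Y_k\|_2\le W_k<2$, so \eqref{eq:MZ} gives
$$
\E_\mu\big[|W_{k+1}-W_k|^m\,\big|\,\F_k\big]\le C\|Y_k\|_2^m\le CW_k^{q-2}\|Y_k\|_2^2 .
$$
On $\{\sigma_1=k+1\}$ we have $W_{\sigma_1}^r\le(2+|W_{k+1}-W_k|)^m$. Using \eqref{eq:incr} with the exponent $q$, we conclude that
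$$
\E_\mu[W_{\sigma_1}^r;\sigma_1<\infty]\le C\P_\mu[\sigma_1<\infty]+C\sum_k\E_\mu\big[W_k^{q-2}\|Y_k\|_2^2\big]\le C\Delta(\mu).
$$
So \eqref{eq:double} follows once we know that $\Delta(\mu)\to0$ as $\|\mu\|_\infty\to0$. Partition functions of length $L$ started at distance larger than $2L$ are independent. Thus the variance of $W_L$ under $\P_\mu$ is at most $C_L\|\mu\|_\infty$, and by Minkowski's inequality
$$
(1+\Delta(\mu))^{1/q}\le(1+C_L\|\mu\|_\infty)^{1/2}+\sup_{k\ge L}\big(\E|W_k-W_L|^q\big)^{1/q}.
$$
The last term tends to $0$ as $L\to\infty$, since $W_k$ converges in $L^q$. This proves \eqref{eq:double}.

\medskip\noindent
{\sc Step 3. Lower estimate.} Apply \eqref{eq:double} at the time $\sigma_j$:
$$
w_{j+1}\le\tfrac12w_j+C\eta^{-r}\,\E\big[\|Z_{\sigma_j}\|_\infty^r;\sigma_j\le n\big].
$$
The times $\sigma_j\le n$ are distinct and $\|Z_k\|_\infty\le2d\|Y_k\|_r$. Summing over $j$ gives $\sum_jw_j\le2+CA_n(r)$. Since $A_n(r)\ge a_0(r)=(2d)^{1-r}$, the lower estimate follows from \eqref{eq:w}.
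\end{proof}

Let us translate this to generating functions. In weak disorder, uniformly in $r\in[p,p+1]$ and $z\in[1/2,1)$,
\begin{equation}\label{eq:chiG}
\chi_r(z)\le CG_r(z),\qquad\text{and}\qquad G_r(z)\le C\chi_r(z)\quad\text{if }\alpha>0 .
\end{equation}
For the second inequality choose $q\in(1+2/d,\min(p,2))$. Then $A_n(q)$ is bounded by Lemma \ref{lem:sub}.

\subsection{A differential inequality}
Weak disorder is not needed in the next lemma. The derivative $G_r'$ is taken term by term.

\begin{lem}\label{lem:diff}
For $z\in[1/2,1)$,
$$
c\min\{G_r(z),\chi_r(z)\}^2B_r(z)\le G_r'(z)\le C\max\{G_r(z),\chi_r(z)\}^2B_r(z).
$$
\end{lem}

\begin{proof}
We omit the argument $r$ of the sequences.

\medskip\noindent
{\sc Step 1. One layer of the environment.} Let $g\ge0$ be finitely supported and nonzero, and write $Y=Y_k$. For each $y$ apply Lemma \ref{lem:step} with $c_x=Y(x)g(y-x)$, and then sum over $y$. We obtain
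$$
\E\big[\|Z_{k+1}*g\|_r^r\,\big|\,\F_k\big]-\|Y*g\|_r^r\asymp
\Sigma:=\sum_{x,y}Y(x)^2g(y-x)^2\,(Y*g)(y)^{r-2},
$$
where the sum is over the pairs with $Y(x)g(y-x)>0$.

Suppose that $r\ge2$. The bound $(Y*g)(y)\ge Y(x)g(y-x)$ gives $\Sigma\ge\|Y\|_r^r\|g\|_r^r$. H\"older's inequality in $y$, followed by Young's inequality, gives
$$
\Sigma\le\|Y\|_2^2\,\|g\|_r^2\,\|Y*g\|_r^{r-2}\le W_k^{r-2}\|Y\|_2^2\,\|g\|_r^r .
$$
If $r<2$, all three inequalities are reversed. For the first and the last this is because $r-2<0$. For the middle one it follows from H\"older's inequality in the form
$$
\sum_yg(y-x)^r\le\Big(\sum_yg(y-x)^2(Y*g)(y)^{r-2}\Big)^{r/2}\Big(\sum_y(Y*g)(y)^r\Big)^{1-r/2}.
$$
Put $s_0^-=s_0^+=1$, $s_{k+1}^-=\min(a_k,v_k)$ and $s_{k+1}^+=\max(a_k,v_k)$. In both cases we have shown that
\begin{equation}\label{eq:layer}
cs_{k+1}^-\|g\|_r^r\le\E\|Z_{k+1}*g\|_r^r-\E\|Z_k*\pi*g\|_r^r\le Cs_{k+1}^+\|g\|_r^r .
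\end{equation}

\medskip\noindent
{\sc Step 2. Expansion from both ends.} Replace $g$ in \eqref{eq:layer} by $\pi_{n-k-1}*g$ and sum over $k<n$. The sum telescopes, and we get
$$
c\sum_{k=0}^ns_k^-\|\pi_{n-k}*g\|_r^r\le\E\|Z_n*g\|_r^r\le C\sum_{k=0}^ns_k^+\|\pi_{n-k}*g\|_r^r .
$$
We use this twice in \eqref{eq:reverse}: first for $Z'_m$, conditionally on $Z_n$, and then for $Z_n$. The result is
$$
c\sum_{k\le n,\ l\le m}s_k^-s_l^-\,b_{n-k+m-l}\le a_{n+m}\le C\sum_{k\le n,\ l\le m}s_k^+s_l^+\,b_{n-k+m-l}.
$$
Multiply by $z^{n+m}$ and sum over $n,m\ge0$. With $S^\pm(z)=\sum_ks_k^\pm z^k$ this gives
$$
cS^-(z)^2B_r(z)\le G_r'(z)\le CS^+(z)^2B_r(z).
$$
By \eqref{eq:order}, one of the functions $S^\pm$ equals $1+G_r(z)$ and the other equals $1+\sum_kv_kz^{k+1}$. The former is comparable to $G_r(z)$, as $G_r(z)\ge a_0/2$. The latter is comparable to $\chi_r(z)$ by \eqref{eq:incr}.
\end{proof}

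\subsection{Proof of Proposition \ref{prop:main}}
Since $a_n(p)\le M_n(p)$, it follows from \eqref{eq:known} and \eqref{eq:chiG} that $G_p$ is finite on $(0,1)$ and tends to infinity as $z\uparrow1$.

Let $\alpha>0$. Lemma \ref{lem:diff} and \eqref{eq:chiG} give $-(1/G_p)'\asymp B_p$ on $[1/2,1)$. Integrating from $z_t$ to $1$ and using \eqref{eq:heat}, we find
$$
\frac1{G_p(z_t)}\asymp\sum_{n\ge0}b_n(p)\big(1-z_t^{n+1}\big)\asymp\sum_{n\ge1}n^{-1-\alpha}\min(1,n/t)\asymp\frac1{R(t)} .
$$
By \eqref{eq:chiG} the same holds for $\chi_p$.

Now let $\alpha=0$, so that $p=1+2/d<2$. Given $\eps\in(0,1)$, choose $q$ with $d(q-1)/2=1-\eps$. Lemmas \ref{lem:sub} and \ref{lem:compare} give $A_n(p)\le C(n+1)^\eps M_n(p)$. Insert this into the second formula for $G_p(z_t)$. By \eqref{eq:known}, the terms with $n>t^2$ contribute at most a constant. As $\chi_p\ge1$, we get $G_p(z_t)\le Ct^{2\eps}\chi_p(z_t)$. Also $B_p(z)\asymp(1-z)^{-1}$. Lemma \ref{lem:diff} therefore yields
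$$
-(1/G_p)'(z)\ge c(1-z)^{4\eps-1},\qquad 1/2\le z<1 .
$$
Integration gives $G_p(z_t)\le C_\eps t^{4\eps}$, and the bound for $\chi_p$ follows from \eqref{eq:chiG}. Since $\eps$ was arbitrary, the proof is complete. \qed

\section{Proofs of Theorems \ref{thm:moment}, \ref{thm:lyap} and \ref{thm:tau}}

From now on weak disorder holds at $\beta$ and $p=p(\beta)$. Quantities computed at another inverse temperature carry it as a superscript. Observe that $R(t)$ is increasing and $R(t)/t$ is nonincreasing.

\subsection{The critical moment}
\begin{proof}[Proof of Theorem \ref{thm:moment}]
The upper bounds follow from Proposition \ref{prop:main} and \eqref{eq:abel}, and always $M_n(p)\ge1$. It remains to prove the lower bound for $\alpha>0$ and large $n$.

Fix $K>1$, let $n\ge2K$ and put $t=n/K$. For $k\ge n$ the upper bound gives $M_k(p)\le CR(n)k/n$. Hence
\begin{align*}
\frac{cR(n)}K\le cR(t)\le\chi_p(z_t)
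&\le M_n(p)+\frac{CR(n)}n(1-z_t)\sum_{k\ge n}kz_t^k\\
&=M_n(p)+\frac{CR(n)}n\,z_t^n\,(n+t-1)\le M_n(p)+2Ce^{-K}R(n).
\end{align*}
The constants $c,C$ do not depend on $K$. Choosing $K$ with $2Ce^{-K}\le c/(2K)$, we obtain $M_n(p)\ge cR(n)/(2K)$.
\end{proof}

\subsection{The Lyapunov function}
We bound $F(\beta+\delta,p)$ from above and $F(\beta,p+\delta)$ from below, and connect the two by \eqref{eq:hyper}. Put $H=G_p$ if $p\le2$ and $H=\chi_p$ if $p>2$.

\begin{lem}\label{lem:perturb}
There are $c_0,C>0$ such that, for $\delta\in[0,1]$ and $z\in[1/2,1)$,
$$
\delta H(z)\le c_0\qquad\text{implies}\qquad\chi_p^{\beta+\delta}(z)\le CH(z).
$$
\end{lem}

\begin{proof}
In this proof the exponent is always $p$, the inverse temperature varies in $[\beta,\beta+1]$, and $\partial$ is the derivative with respect to it. Let $h$ be $Y_n(x)$ or $W_n$. For each site $(k,y)$ write $h=A+B\zeta_{k,y}$, where $A,B\ge0$ do not depend on $\zeta_{k,y}$. The chain rule and \eqref{eq:dbeta} give
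\begin{equation}\label{eq:russo}
\partial\,\E h^p\le C\sum_{k=1}^n\sum_y\E\big[(A+B)^{p-2}B^2\big],
\end{equation}
where the terms with $B=0$ vanish.

\medskip\noindent
{\sc Case 1: $p\le2$.} Take $h=Y_n(x)$. Then $B$ is the product of $Y_{k-1}(y)$ and an independent copy of $Y_{n-k}(x-y)$. Also $(A+B)^{p-2}B^2\le B^p$. Summing \eqref{eq:russo} over $x$, we get
$$
\partial a_n\le C\sum_{k=1}^na_{k-1}a_{n-k}.
$$
Thus $H_N=\sum_{n\le N}a_nz^{n+1}$ satisfies $\partial H_N\le CH_N^2$.

\medskip\noindent
{\sc Case 2: $p>2$.} Take $h=W_n=\sum_y Y_{k-1}(y)\zeta_{k,y}W'(y)$, where $W'(y)$ is the partition function from $(k,y)$ up to time $n$. Then $B=Y_{k-1}(y)W'(y)$, and $A+B$ is the same sum with $\zeta_{k,y}$ replaced by $1$. By Minkowski's inequality,
$$
\E[(A+B)^p\,|\,\F_{k-1}]\le CW_{k-1}^pM_{n-k},\qquad\text{while}\qquad \E[B^p\,|\,\F_{k-1}]=Y_{k-1}(y)^pM_{n-k}.
$$
H\"older's inequality in \eqref{eq:russo}, followed by \eqref{eq:incr}, gives
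$$
\partial M_n\le C\sum_{k=1}^nv_{k-1}M_{n-k}\le C\sum_{k=1}^n(M_k-M_{k-1})M_{n-k}.
$$
Put $H_N=(1-z)\sum_nM_{n\wedge N}z^n=1+\sum_{k=1}^N(M_k-M_{k-1})z^k$. Then
$$
\partial H_N\le C\sum_{k=1}^N(M_k-M_{k-1})z^kH_{N-k}\le CH_N^2 .
$$

\medskip
In both cases $1/H_N^{\beta+\delta}\ge1/H_N^\beta-C\delta$, and $H_N$ increases to $H$ as $N\to\infty$. With $c_0=1/(2C)$ we get $H^{\beta+\delta}(z)\le2H(z)$. This is the claim if $p>2$. If $p\le2$, we add that $\chi_p^{\beta+\delta}\le CG_p^{\beta+\delta}$ by \eqref{eq:incr} and \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lyap}]
Note that for $\alpha>0$ and fixed $K>0$, the solution $t$ of $\delta R(t)=K$ satisfies $1/t\asymp\varphi(\delta)$ as $\delta\downarrow0$.

\medskip\noindent
{\sc Step 1. Upper estimate.} If $\delta H(z_t)\le c_0$, then Lemma \ref{lem:perturb} and \eqref{eq:abel} give
$$
F(\beta+\delta,p)\le-\log z_t\le2/t .
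$$
For $\alpha>0$, Proposition \ref{prop:main} allows us to take $t$ with $\delta R(t)$ equal to a small constant. Hence $F(\beta+\delta,p)\le C\varphi(\delta)$. For $\alpha=0$ it allows $t=c_\eps\delta^{-1/\eps}$ with any $\eps>0$. Hence $F(\beta+\delta,p)=O(\delta^{1/\eps})$.

\medskip\noindent
{\sc Step 2. Lower estimate.} Let $\alpha>0$ and $r=p+\delta$, and define $t$ by $\delta R(t)=K$. We claim that if $K$ is a large constant, then
\begin{equation}\label{eq:Flow}
F(\beta,p+\delta)\ge\frac1{2t}\qquad\text{for all small }\delta .
\end{equation}
The constants below do not depend on $K$.

Suppose that \eqref{eq:Flow} fails. Then $z_{2t}<e^{-1/(2t)}<e^{-F(\beta,r)}$. Since $a_n(r)\le M_n(r)$, the radius of convergence of $G_r$ exceeds $z_{2t}$. Lemma \ref{lem:diff} and \eqref{eq:chiG} give $-(1/G_r)'\ge cB_r$ on $[z_t,z_{2t}]$, so
$$
\frac1{G_r(z_t)}\ge\frac{cB_r(z_t)}{t}\ge\frac ct\sum_{1\le k\le t}k^{-\alpha-d\delta/2}\ge\frac{c\,t^{-d\delta/2}}{R(t)} .
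$$
As $\delta\to0$ we have $t\to\infty$ and $\delta\log t=K\log t/R(t)\to0$. Put $n=\lfloor t\rfloor$. For small $\delta$, by \eqref{eq:abel} and \eqref{eq:chiG},
\begin{equation}\label{eq:contra}
M_n(r)\le CR(t).
\end{equation}

On the other hand, $M_n(p)\ge c_1R(t)$ by Theorem \ref{thm:moment}, while Lemma \ref{lem:JL} gives
$$
\E[W_n^p;W_n\le e^x]\le1+Cx,\qquad x\ge0 .
$$
Take $x=c_2R(t)$ with $c_2$ so small that $1+Cx\le c_1R(t)/2$ for large $t$. Then
$$
M_n(r)\ge e^{\delta x}\,\E[W_n^p;W_n>e^x]\ge\tfrac12c_1e^{c_2K}R(t).
$$
For large $K$ this contradicts \eqref{eq:contra}. So \eqref{eq:Flow} holds, and $F(\beta,p+\delta)\ge c\varphi(\delta)$.

\medskip\noindent
{\sc Step 3. Conclusion.} Inequality \eqref{eq:hyper} with $r=p$ implies
$$
F(\beta,p+\gamma\delta)\le2F(\beta+\delta,p).
$$
Since $\varphi(\gamma\delta)\asymp\varphi(\delta)$, Steps 1 and 2 now give all the assertions.
\end{proof}

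\subsection{The first passage time}
\begin{proof}[Proof of Theorem \ref{thm:tau}]
Fix $n\ge2$ and write $R=R(n)$. Let
$$
\rho(x)=e^{px}\,\P[\tau_{e^x}\le n],\qquad x>0 .
$$
By Lemma \ref{lem:JL}, $\rho\le C$. Let $0<x\le y$ and $\tau=\tau_{e^x}$. Apply \eqref{eq:tailmu} at the time $\tau$, and then the Cauchy--Schwarz inequality and Lemma \ref{lem:JL}:
\begin{equation}\label{eq:mono}
\rho(y)\le C\,\E[W_\tau^p;\tau\le n]\le C\,\E[W_\tau^{2p};\tau<\infty]^{1/2}\,\P[\tau\le n]^{1/2}\le C\rho(x)^{1/2}.
\end{equation}
We also have, for $\eps\ge0$,
\begin{equation}\label{eq:int}
\E\max_{0\le k\le n}W_k^{p+\eps}=1+(p+\eps)\int_0^\infty e^{\eps x}\rho(x)\,dx .
\end{equation}

\medskip\noindent
{\sc Step 1. Proof of \eqref{eq:tau1}.} Take $\delta=c/R$ with $c$ small, and put $\eps=\gamma\delta$. Proposition \ref{prop:main}, Lemma \ref{lem:perturb} and \eqref{eq:abel} give $M_n^{\beta+\delta}(p)\le CR$. By \eqref{eq:hyper},
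$$
M_n(p+\eps)\le(CR)^{1+\eps/p}\le C'R .
$$
Doob's inequality shows that the integral in \eqref{eq:int} is at most $CR$. If $y\ge R$, there is therefore a point $x\in[y/2,y]$ with $\rho(x)\le Ce^{-\eps y/2}$, and \eqref{eq:mono} gives $\rho(y)\le Ce^{-\eps y/4}$. For $y<R$ the same bound holds because $\rho$ and $\eps y$ are bounded. This is \eqref{eq:tau1}.

\medskip\noindent
{\sc Step 2. Proof of \eqref{eq:tau2}.} Since $M_n(p)\ge M_1(p)>1$, Theorem \ref{thm:moment} and \eqref{eq:int} with $\eps=0$ give $\int_0^\infty\rho\ge c_1R$. By Step 1 we can choose constants $0<c_2<K$ such that each of the intervals $(0,c_2R)$ and $(KR,\infty)$ contributes at most $c_1R/4$ to this integral. Hence $\rho(y)\ge c_1/(2K)$ for some $y\ge c_2R$. Now \eqref{eq:mono} gives $\rho(x)\ge c$ for all $0<x\le c_2R$, which is \eqref{eq:tau2}.
\end{proof}

\end{document}
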